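\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOC}{\mathrm{FOC}}

\begin{document}

\title{First order complexity of conditional random graphs\\ via half graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a first order (FO) sentence $\varphi$, let $G(n\mid\varphi)$ be a uniformly random labelled $n$-vertex graph satisfying $\varphi$. Demin and Zhukovskii proved that its FO complexity, a subset of $\ell^\infty/c_0$, can be dense in $[0,1]$, can have any finite dimension, can be totally bounded and infinite-dimensional, and can fail to be totally bounded. We give a short elementary proof of all four assertions. For the third and hardest one, it suffices to add isolated vertices to half graphs and to their extensions of quadratic size. We also show in a few lines that Trakhtenbrot's theorem implies their result that the axioms $\varphi$ giving a 0--1 law cannot be recursively enumerated.
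\end{abstract}

\section{Introduction}
\label{sc:intro}

Let $\varphi$ be a first order (FO) sentence over the signature $\{=,\sim\}$. Throughout, graphs are finite, simple and have at least one vertex. A {\it model of $\varphi$ on $[n]:=\{1,\ldots,n\}$} is a graph with vertex set $[n]$ that satisfies $\varphi$, and the {\it conditional random graph} $G(n\mid\varphi)$ is a uniformly chosen such model.

When $\varphi$ is a tautology, every FO sentence $\psi$ has limiting probability $0$ or $1$: this is the 0--1 law of Glebskii, Kogan, Liogon'kii, Talanov~\cite{GKLT} and Fagin~\cite{Fa}. For other $\varphi$ the limit need not exist, and Liogon'kii~\cite{Li} showed that its existence is undecidable. To measure how badly convergence fails, Demin and Zhukovskii~\cite{DZ} introduced the {\it FO complexity} of a random structure, which records the probability sequences of all FO sentences up to $o(1)$ errors. Their main theorem on $G(n\mid\varphi)$, restated below as Theorem~\ref{th:main}, says that this complexity can be (i) a dense subset of $[0,1]$, (ii) $d$-dimensional for any given $d$, (iii) totally bounded and infinite-dimensional, or (iv) not totally bounded.

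The proof in~\cite{DZ} is the only one known to us. It derives (i) from Lynch's convergence law for random regular graphs~\cite{Ly} and the Poisson limit theorem for their short cycles, and (iv) from an axiomatisation of Cartesian products of two cliques. Most of the work goes into (iii), where two classes of graphs are mixed. The first encodes permutations and is analysed using Hanf's locality theorem and the cycle statistics of a random permutation. The second consists of products of a clique $K_d$ with asymmetric grid-like graphs. It requires a long local axiomatisation, a simple connectivity argument and a composition of several Ehrenfeucht--Fra\"{\i}ss\'{e} strategies.\\

In this paper we obtain (i), (iii) and (iv) from the {\it half graph} $H_m$, the standard encoding of a linear order by a bipartite graph. Let $S_m$ be $H_m$ with a new common neighbour added for every pair of vertices. Both graphs have exactly two automorphisms, but the size of $H_m$ is linear in $m$ and that of $S_m$ is quadratic. Our axiom for (iii) reads:
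\begin{center}
{\it the non-isolated vertices induce some $H_m$ or some $S_m$.}
\end{center}
A model with $r$ isolated vertices has weight proportional to $1/r!$. This gives total boundedness, while the growing gaps between the sizes of the graphs $S_m$ give infinite dimension. Removing $H_m$ from the axiom proves (iv). No Poisson approximation, locality theorem or earlier limit law is needed. From logic we use only the Ehrenfeucht--Fra\"{\i}ss\'{e} theorem and the textbook strategy on linear orders.

Several ideas are borrowed. Mixing a class that has about $n!$ models with sparse classes of factorially decaying weights is the plan of the proof of (iii) in~\cite{DZ}; what is new is the way it is realised. Our example for (ii) is a minor variant of the one in~\cite{DZ}. Approximation of probabilities by subset sums, as in Claim~\ref{cl:atoms}, is used in~\cite{DZ} and, for real limits, by Heinig, M\"{u}ller, Noy, Taraz~\cite{HMNT} and by Larrauri, M\"{u}ller, Noy~\cite{LMN}.

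Theorem~\ref{th:main} is proved in Section~\ref{sc:FOC}, using properties of half graphs that are verified in Section~\ref{sc:lemma}. Section~\ref{sc:decision}, which is not needed for that theorem, shortens the proof of the non-enumerability result of~\cite{DZ}.

\section{FO complexity}
\label{sc:FOC}

In Section~\ref{sc:def} we recall the definition and give a criterion for total boundedness. In Section~\ref{sc:main} we state and prove the main theorem.

\subsection{Definition of complexity and atoms}
\label{sc:def}

The space $\ell^\infty/c_0$ consists of bounded real sequences $(x_n)$ modulo sequences tending to zero, and its norm is $\limsup_n|x_n|$. The class of a convergent sequence is identified with its limit, so $\mathbb{R}$ is a one-dimensional subspace. Let $G_n$ be a random graph on $[n]$. For a FO sentence $\psi$, we write $x(\psi)\in\ell^\infty/c_0$ for the class of the sequence $\Pr(G_n\models\psi)$.

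\begin{definition}[\cite{DZ}]
The {\it FO complexity} of $G_n$ is $\FOC(G_n)=\{x(\psi):\psi\text{ is a FO sentence}\}$.
\end{definition}

Call a FO sentence $\theta$ an {\it atom} if $x(\theta\wedge\psi)\in\{0,x(\theta)\}$ for every FO sentence $\psi$. In particular, $\theta$ is an atom if each $\psi$ has the same truth value on all sufficiently large models of $\theta$. Two sentences are {\it incompatible} if no graph satisfies both.

\begin{claim}\label{cl:atoms}
Let $\Theta$ be a set of pairwise incompatible atoms. Suppose that, for every $\varepsilon>0$, there is a finite $\Theta'\subseteq\Theta$ with $\liminf_n\Pr(G_n\models\bigvee\Theta')\geq1-\varepsilon$. Then $\FOC(G_n)$ is totally bounded and lies in the closed linear span of $\{x(\theta):\theta\in\Theta\}$.
\end{claim}

\begin{proof}
For every $\psi$ we have $\|x(\psi)-\sum_{\theta\in\Theta'}x(\theta\wedge\psi)\|\leq\varepsilon$. Hence $x(\psi)$ is within distance $\varepsilon$ of one of the finitely many vectors $\sum_{\theta\in T}x(\theta)$, $T\subseteq\Theta'$.
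\end{proof}

\subsection{Complexity of $G(n\mid\varphi)$}
\label{sc:main}

\begin{theorem}[Demin, Zhukovskii~{\cite[Section 2.3]{DZ}}]\label{th:main}
Each of the following holds for $G_n\sim G(n\mid\varphi)$ with a suitable FO sentence $\varphi$:
\begin{enumerate}
\item[(i)] $\FOC(G_n)$ is contained in $[0,1]$ and is dense there;
\item[(ii)] the linear span of $\FOC(G_n)$ has dimension $d$, where $d\geq1$ is any given integer;
\item[(iii)] $\FOC(G_n)$ is totally bounded and its linear span has infinite dimension;
\item[(iv)] $\FOC(G_n)$ is not totally bounded.
\end{enumerate}
\end{theorem}

Each of our axioms has a model on $[n]$ for all $n$ larger than some $n_0$. To have $G(n\mid\varphi)$ defined for every $n$, add the disjunct ``there are at most $n_0$ vertices'', which does not affect the complexity. The axioms are built from three families of graphs.

\begin{definition}
For $m\geq1$, the {\it half graph} $H_m$ has vertices $a_1,\ldots,a_m,b_1,\ldots,b_m$ and edges $a_ib_j$ for $i\leq j$. The graph $D_m$ is $H_m$ with further vertices $b'_1,\ldots,b'_m$ and edges $a_ib'_j$ for $i\leq j$. For $m\geq2$, the graph $S_m$ is obtained from $H_m$ by adding, for each unordered pair of distinct vertices of $H_m$, one {\it new} vertex adjacent to exactly these two.
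\end{definition}

These graphs have $2m$, $3m$ and $s_m:=m(2m+1)$ vertices respectively. We write $mK_d$ for the disjoint union of $m$ cliques of size $d$, and $G\equiv_kG'$ if $G$ and $G'$ satisfy the same FO sentences of quantifier depth at most $k$. The next lemma is proved in Section~\ref{sc:lemma}.

\begin{lemma}\label{lm:graphs}
The families $\{H_m\}$, $\{D_m\}$, $\{S_m\}$ have the following properties.
\begin{enumerate}
\item[(a)] All their members are connected, have diameter at most $4$ and are pairwise non-isomorphic. The graphs $H_m$ and $S_m$ have $2$ automorphisms, and $D_m$ has $2^m$.
\item[(b)] For each family, being isomorphic to one of its members is a FO property.
\item[(c)] Let $X_m$ be one of $H_m$, $D_m$, $S_m$, $mK_d$. If $m,m'\geq4^k$, then $X_m\equiv_kX_{m'}$, and $X_m\sqcup Y\equiv_kX_{m'}\sqcup Y$ for every graph $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
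Recall that an $n$-vertex graph $G$ has $n!/|\mathrm{Aut}(G)|$ copies on $[n]$. For $r\geq0$, consider the sentences
$$
\eta_r:\ \text{``$G\cong H_m\sqcup rK_1$ for some $m$''},\qquad
\sigma_r:\ \text{``$G\cong S_m\sqcup rK_1$ for some $m$''}.
$$
Let $\eta$ say that some $\eta_r$ holds, and let $\sigma$ say that some $\sigma_r$ holds. All these are FO sentences: to get $\eta$ and $\sigma$, restrict the quantifiers in the sentences from (b) to non-isolated vertices, and to get $\eta_r$ and $\sigma_r$, add that there are exactly $r$ isolated vertices.

The sentences $\eta_r,\sigma_r$, $r\geq0$, are pairwise incompatible by (a), and they are atoms for any $G_n$ by (c). By (a), each of $\eta_r,\sigma_r$ has either no models on $[n]$ or exactly $n!/(2\,r!)$. Since $s_m-s_{m-1}=4m-1$, we also have:
\begin{equation}\label{eq:gap}
\text{on $[s_m+r]$, $\sigma_r$ has a model, and no $\sigma_j$ with $0<|j-r|<4m-1$ has one.}
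\end{equation}

{\bf To prove (iii),} take $\varphi=\eta\vee\sigma$. For $n\geq2$, either $\eta_0$ or $\eta_1$ has a model on $[n]$. So the number of models of $\varphi$ on $[n]$ is at least $n!/2$, and it is at most $2\sum_{r\geq0}n!/(2\,r!)=e\,n!$. Therefore
\begin{equation}\label{eq:bounds}
\Pr(G_n\models\eta_r),\ \Pr(G_n\models\sigma_r)\ \in\ \{0\}\cup\left[\frac{1}{2e\,r!},\frac{1}{r!}\right].
\end{equation}
As $\sum_r1/r!$ converges, Claim~\ref{cl:atoms} applies to the set of all $\eta_r,\sigma_r$, and $\FOC(G_n)$ is totally bounded. Next, fix real numbers $c_0,\ldots,c_R$ and $r\leq R$. Looking at $n=s_m+r$ with $m\to\infty$, we get from~\eqref{eq:gap} and~\eqref{eq:bounds} that
$$
\Bigl\|\sum_{j=0}^{R}c_j\,x(\sigma_j)\Bigr\|\geq\frac{|c_r|}{2e\,r!}.
$$
Thus the vectors $x(\sigma_0),x(\sigma_1),\ldots$ are linearly independent.\medskip

{\bf To prove (iv),} take $\varphi=\sigma$. Fix $r$, and let $n=s_m+r$ with $4m-1>r$. By~\eqref{eq:gap}, if $j\neq r$ and $\sigma_j$ has a model on $[n]$, then $j\geq4m-1$. Hence
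$$
\Pr(G_n\not\models\sigma_r)\leq\sum_{j\geq4m-1}\frac{r!}{j!}\to0\quad\text{as }m\to\infty.
$$
Along this subsequence, the probability of $\sigma_r$ tends to $1$, and so that of any other $\sigma_j$ tends to $0$. Thus the vectors $x(\sigma_0),x(\sigma_1),\ldots$ are at pairwise distance $1$.\medskip

{\bf To prove (ii),} let $\theta_r$, $0\leq r<d$, say that $G\cong mK_d\sqcup rK_1$ for some $m$. This is a FO property: there are $r$ isolated vertices outside which ``equal or adjacent'' is an equivalence relation with all classes of size $d$. Take $\varphi=\theta_0\vee\dots\vee\theta_{d-1}$. Then $\Pr(G_n\models\theta_r)$ is the indicator of $n\equiv r\pmod d$, so the $d$ vectors $x(\theta_r)$ are linearly independent. The sentences $\theta_r$ are pairwise incompatible, and they are atoms by (c). By Claim~\ref{cl:atoms}, $\FOC(G_n)$ lies in the span of these $d$ vectors.\medskip

{\bf To prove (i),} let $\varphi$ say that
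$$
G\cong H_i\sqcup S_m\sqcup D_r\quad\text{for some }i\geq1,\ m\geq2,\ r\geq1,
$$
and let $\delta_r$ say the same with $r$ fixed. By (a) and (b), $\varphi$ is a FO sentence: the vertex set is partitioned into three balls of radius $4$, with no edges between them, that induce members of the three families. For $\delta_r$, add that the last ball has $3r$ vertices.

Let $t(N)$ be the number of pairs $i\geq1$, $m\geq2$ with $2i+s_m=N$. Since $s_m\equiv m\pmod2$, it counts the integers $m\geq2$ of the same parity as $N$ with $s_m<N$. Hence $t(N)=(1+o(1))\sqrt{N/8}$, and $t(N)\leq\sqrt n$ for all integers $N\leq n$. By (a), different triples $(i,m,r)$ give non-isomorphic graphs, with $2^{r+2}$ automorphisms. Therefore
$$
\Pr(G_n\models\delta_r)=\frac{2^{-r}\,t(n-3r)}{\sum_{j\geq1}2^{-j}\,t(n-3j)}\to2^{-r}\quad\text{as }n\to\infty,
$$
by dominated convergence after dividing the numerator and the denominator by $\sqrt{n/8}$.

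Conditionally on $\delta_r$, the pair $(i,m)$ is uniform among $t(n-3r)\to\infty$ possibilities. Each coordinate determines the other, so for a fixed $k\geq1$ at most $2\cdot4^k$ of these pairs have a coordinate smaller than $4^k$. For all other pairs, $G_n\equiv_kH_{4^k}\sqcup S_{4^k}\sqcup D_r$ by (c). Thus the $\delta_r$ are pairwise incompatible atoms with $x(\delta_r)=2^{-r}$. As $\sum_{r\geq1}2^{-r}=1$, Claim~\ref{cl:atoms} gives $\FOC(G_n)\subseteq\mathbb{R}$, and so $\FOC(G_n)\subseteq[0,1]$. Finally, finite disjunctions of the $\delta_r$ yield all dyadic rationals in $(0,1)$.
\end{proof}

\section{Proof of Lemma~\ref{lm:graphs}}
\label{sc:lemma}

Section~\ref{sc:prelim} recalls the game needed for (c), and Section~\ref{sc:verify} checks the three properties.

\subsection{Preliminaries}
\label{sc:prelim}

In each round of the {\it Ehrenfeucht--Fra\"{\i}ss\'{e} game} on two structures, Spoiler selects an element of either structure and Duplicator answers in the other one. Duplicator wins if, at the end, the selected pairs form a partial isomorphism. By the Ehrenfeucht--Fra\"{\i}ss\'{e} theorem (see~\cite[Chapter 3]{Libkin}), if Duplicator has a winning strategy in $k$ rounds on $G$ and $G'$, then $G\equiv_kG'$. The following fact is classical~\cite[Theorem 3.6]{Libkin}; we include its usual proof.

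\begin{claim}\label{cl:orders}
If $m,m'\geq2^k$, then Duplicator wins the $k$-round game on the linear orders $[m]$ and $[m']$.
\end{claim}

\begin{proof}
Regard the extra points $0,m+1$ and $0,m'+1$ as selected from the start, and call the difference of two consecutive selected points a {\it gap}. With $j$ rounds left, Duplicator ensures that the selected points are ordered in the same way, and that corresponding gaps are equal or both at least $2^j$. A repeated move gets the same answer as before. Any other move splits a gap in two. If the corresponding gap is equal to it, she copies the split. Otherwise both gaps are at least $2^j$. If one of Spoiler's parts is smaller than $2^{j-1}$, she copies that part, and the two remaining parts exceed $2^{j-1}$. If not, she splits her gap into two parts of size at least $2^{j-1}$.
\end{proof}

\subsection{Verification of the properties}
\label{sc:verify}

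{\bf To prove (a),} note that in $H_m$ and $D_m$ every vertex is adjacent to an end of the edge $a_1b_m$, so the diameter is at most $3$. In $S_m$, any two vertices of $H_m$ have a common neighbour, so the diameter is at most $4$. Members of the same family have different sizes. The families are disjoint since $S_m$ contains a triangle, while $H_m$ and $D_m$ are connected bipartite graphs with equal and unequal parts respectively.

An automorphism of $H_m$ or $D_m$ preserves or swaps the two parts. If it preserves them, then it fixes every $a_i$, as their degrees are distinct. It is then the identity in $H_m$, and in $D_m$ it is a product of any of the $m$ transpositions $b_j\leftrightarrow b'_j$. The parts of $D_m$ cannot be swapped, and those of $H_m$ are swapped by $a_i\leftrightarrow b_{m+1-i}$. This gives $2^m$ and $2$ automorphisms. In $S_m$, the vertices of $H_m$ have degree at least $2m\geq4$ and the new ones have degree $2$. So every automorphism of $S_m$ restricts to $H_m$, and every automorphism of $H_m$ extends uniquely to $S_m$.\medskip

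{\bf To prove (b),} let $N(x)$ denote the neighbourhood of $x$. For $q\in\{1,2\}$, consider the FO sentence saying that no vertex is isolated and that, for some vertex $v$, the set $B=N(v)$ and its complement $A$ satisfy:
\begin{itemize}
\item $A$ and $B$ are independent sets;
\item for distinct $x,x'\in A$, one of $N(x)$, $N(x')$ is a proper subset of the other;
\item for each $y\in B$, exactly $q$ vertices $y'\in B$, including $y$, have $N(y')=N(y)$.
\end{itemize}
With $v=a_1$, it holds in $H_m$ for $q=1$ and in $D_m$ for $q=2$. Conversely, in any model we can list $A$ as $a_1,\ldots,a_m$ so that $B=N(a_1)\supsetneq\dots\supsetneq N(a_m)\neq\varnothing$. The sets $B_j=N(a_j)\setminus N(a_{j+1})$, $j<m$, and $B_m=N(a_m)$ are non-empty and partition $B$. Each vertex of $B_j$ has neighbourhood $\{a_1,\ldots,a_j\}$, so $|B_j|=q$. Hence the model is isomorphic to $H_m$ if $q=1$, and to $D_m$ if $q=2$.

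For the third family, call a vertex {\it new} if it has degree $2$, and {\it old} otherwise. A graph is isomorphic to some $S_m$ if and only if the old vertices induce a half graph with at least four vertices, no two new vertices are adjacent, and every two distinct old vertices have exactly one common new neighbour. These are FO conditions.\medskip

{\bf To prove (c),} name each vertex of $X_m$ by its {\it kind} and at most two {\it indices} $i,j\in[m]$. The kinds are $a_i$, $b_i$, $b'_i$; the new vertex for $\{a_i,a_j\}$ or $\{b_i,b_j\}$ with $i<j$, or for $\{a_i,b_j\}$; and, for each $c\in[d]$, the $c$-th vertex of the $i$-th clique. Equality and adjacency of two vertices depend only on their kinds and on the relative order of their indices. Duplicator answers a vertex by the vertex of the same kind whose indices are given by her strategy on the orders $[m]$ and $[m']$. In $k$ rounds she uses at most $2k$ rounds of the game on orders, so she wins by Claim~\ref{cl:orders}. On $X_m\sqcup Y$ and $X_{m'}\sqcup Y$, she plays in the same way and copies every move made in $Y$.\qed

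\section{Decision problem}
\label{sc:decision}

The next theorem was obtained in~\cite{DZ} by encoding Diophantine equations in graphs and applying Matiyasevich's theorem. We rely instead on Trakhtenbrot's theorem~\cite{Tr} in its form for graphs (see~\cite{Sp}): {\it no algorithm decides whether a given FO sentence holds in some finite graph}. This is a standard route to undecidability of limit probabilities; see, e.g., M\"{u}ller and Noy~\cite{MN}, where the symmetry between a graph and its complement also appears.

\begin{theorem}[Demin, Zhukovskii~{\cite[Section 4]{DZ}}]
The set of FO sentences $\varphi$ for which $G(n\mid\varphi)$ obeys the FO 0--1 law is not recursively enumerable.
\end{theorem}

\begin{proof}
The sentences true in some finite graph are recursively enumerable, so by Trakhtenbrot's theorem the sentences true in none are not. It therefore suffices to compute, from a sentence $\chi$, a sentence $\varphi$ that gives the 0--1 law exactly when $\chi$ has no model.

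Let $\psi$ say that there is an isolated vertex, and that some vertex has a non-empty neighbourhood inducing a model of $\chi$. Let $\varphi$ say that the graph is edgeless, or it satisfies $\psi$, or its complement satisfies $\psi$. If $\chi$ has no model, then $G(n\mid\varphi)=nK_1$, and the 0--1 law holds by Lemma~\ref{lm:graphs}(c). Otherwise, for all large $n$, the sentence $\psi$ has $M_n\geq1$ models on $[n]$. Each of them has an edge and an isolated vertex, and so its complement has no isolated vertex. Thus $G(n\mid\varphi)$ has an isolated vertex with probability $\frac{M_n+1}{2M_n+1}\in\left(\frac12,\frac23\right]$, and the 0--1 law fails.
\end{proof}

\end{document}
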